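# Fault Tolerance in Cellular Automata on All Regular Hyperbolic Tessellations

Claude

*Autonomous unpublished manuscript*

**Abstract:** We ask which regular tessellations can remember a bit by majority voting at low fault rates. McCann and Pippenger answered this question for adversarial faults, under which infinitely many hyperbolic tessellations fail. We show that when transient faults are purely probabilistic, every regular hyperbolic tessellation succeeds, with an error probability of optimal order, even in the presence of adversarial manufacturing faults. In particular, the noisy majority vote process is non-ergodic at low noise on all of them, including those of degree three and four. The result survives any constant bias of the faults toward the wrong state, and even a small polynomial bias. For this robust form of fault tolerance the classification is complete: a regular tessellation is fault tolerant if and only if it is hyperbolic. Exactly unbiased transient faults on the three tessellations of the Euclidean plane remain an open problem.

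## 1. Introduction

McCann and Pippenger [M2] classified the regular tessellations on which majority voting remembers a bit when an adversary decides the effect of every fault. They identify as most natural a different model, in which a fault simply complements the state of a cell. Their negative results do not apply to that model. We shall place the two models in one family, and show that when faults act in both directions, even at very unequal rates, fault tolerance extends to the whole hyperbolic range.

The tessellation $\{p,q\}$, where $3\le p\le\infty$ and $q\ge2$, has $q$ faces of degree $p$ at each vertex. It is spherical, Euclidean or hyperbolic according as $1/p+1/q$ is greater than, equal to or less than $1/2$. For $p=\infty$ its graph is a tree. There is a binary *cell* at each vertex. At each time step every cell adopts the majority state of its neighbors, casting a vote itself when $q$ is even. This rule is monotone and self-dual, so we take the bit being remembered to be $0$, and say that a cell in state $1$ is *in error*.

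Our fault model has three parameters, $0\le\gamma\le\alpha\le1/2$ and $\beta\ge0$. Each cell independently suffers a *manufacturing fault* with probability $\beta$. It is then called a *pier*, and is controlled by the adversary forever. Independently at each cell and each time $t\ge1$, an *up-fault* occurs with probability $\alpha$, a *down-fault* occurs with probability $\gamma$, and otherwise neither occurs. An up-fault gives the cell to the adversary for that step. A down-fault puts it in the correct state, unless it is a pier. By monotonicity the adversary does best by always choosing state $1$. Thus, if $J$ is the set of piers and $U_t$ and $D_t$ are the sets of cells with up-faults and down-faults at time $t$, the set of errors evolves by

$$S_0=J,\qquad S_t=J\cup U_t\cup\bigl(\mathrm{Maj}(S_{t-1})\setminus D_t\bigr).$$

The errors increase stochastically with $\alpha$, $\beta$ and $t$, and decrease with $\gamma$.

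The case $\gamma=0$ is the *adversarial* model of [M2]. The case $\gamma=\alpha$ is the *purely probabilistic* model, in which the outcome of each vote is complemented with probability $\alpha$; with $\beta=0$ it is known as the *noisy majority vote process*. The case $\gamma=\alpha/K$ dominates every model in which the probability of complementation lies between $\alpha/K$ and $\alpha$, however it depends on the cell and the past.

Let $\gamma$ be given as a function of $\alpha$. An automaton *tolerates combined faults* if there is a $\delta<1/2$ that bounds the probability of error, at every cell and time, whenever $\alpha>0$ and $\beta$ are sufficiently small. It *tolerates transient faults* if this holds for $\beta=0$.

Our main result (Theorem 4.8) is that for every hyperbolic $\{p,q\}$ there are constants $M_0$ and $\kappa$ such that, for all $\gamma>0$, all cells $a$ and all times $t$,

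$$\Pr[a\in S_t]\le M_0\bigl(\beta+\alpha(\alpha/\gamma)^{\kappa}\bigr).\tag{1.1}$$

For $\gamma=\alpha/K$ this bound is $O(\alpha+\beta)$. That order is optimal, since the adversary controls a given cell with probability $\alpha+\beta-\alpha\beta$. Together with our negative results, (1.1) gives the following table.

| Tessellations | $\gamma=0$ [M2] | $\gamma=\alpha^{1+c}$ | $\gamma=\alpha$ |
|---|:-:|:-:|:-:|
| spherical | $\cdot$ | $\cdot$ | $\cdot$ |
| $\{\infty,2\}$, $\{4,4\}$, $\{3,6\}$ | $\cdot$ | $\cdot$ | not $\otimes$ |
| $\{6,3\}$ | $\cdot$ | $\cdot$ | ? |
| $\{p,3\}$ with $7\le p<\infty$; $\{p,4\}$ with $5\le p<\infty$ | $\cdot$ | $\otimes$ | $\otimes$ |
| $\{\infty,3\}$, $\{\infty,4\}$, $\{4,5\}$, $\{4,6\}$, $\{3,7\}$, $\{3,8\}$ | $\times$ | $\otimes$ | $\otimes$ |
| all other hyperbolic tessellations | $\otimes$ | $\otimes$ | $\otimes$ |

The symbol $\otimes$ marks tolerance of combined faults, $\times$ marks tolerance of transient faults only, and $\cdot$ marks tolerance of neither. In the middle column, the positive entries hold for all sufficiently small $c>0$ (depending on the tessellation), and the negative entries hold for all $c>0$.

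The study of stability under adversarial faults goes back to Toom [T], and manufacturing faults were introduced by McCann [M1]. Bramson and Gray [B3] proved non-ergodicity of the continuous-time majority vote process on regular trees of degree at least five. Ding and Huang [D3] treated the discrete-time process on regular trees of degree at least three. De Gaspari [D2] treated graphs with sufficiently large expansion, including many tessellations with $q\ge5$. None of these positive results covers a graph with a *self-sustaining island*, that is, a finite set of errors that voting alone never corrects. In the fourth row of the table every face is such an island. That row includes $\{7,3\}$, on which the majority vote model was simulated by Wu and Holme [W]. As far as we know, the positive entries in the fourth row are new even for $\beta=0$, and those in the fifth row are new for $\beta>0$.

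Islands can be removed only by down-faults, and on the time scale on which this happens they are also being enlarged by up-faults. We therefore confine the errors to "closed" sets, which isolated up-faults cannot enlarge. An isoperimetric inequality shows that closing a set multiplies its size by at most a constant. The planar separator theorem shows that almost all of a finite closed set lies in bounded pieces that down-faults can remove and isolated up-faults cannot restore. We combine these facts by extending the explanation graphs of [M2] to allow for closure, which can act over unbounded distances.

Our negative results draw on familiar ideas: van Enter's nested squares [E], boxes held in place by frozen corners (Damron et al. [D1]), and the growth of droplets row by row at low noise (see Balister et al. [B1]).

Section 2 contains the combinatorial facts we need. Section 3 deals with transient faults, and Section 4 with combined faults.

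## 2. Regular Hyperbolic Tessellations

Throughout the paper $r=\lceil q/2\rceil$. In this section $G$ is an infinite connected simple graph in which every vertex has degree $q\ge3$. We write $d_S(v)$ for the number of neighbors of $v$ in the set $S$, and $\partial S$ for the set of edges with exactly one end in $S$. The ball $B(v,n)$ of radius $n$ about $v$ has at most $q^{n+1}$ vertices. Let

$$h=\inf_{0<|S|<\infty}\frac{|\partial S|}{|S|},\qquad
\theta=\begin{cases}r-1,& q\text{ even},\\ r-1-\dfrac r{r+1},& q\text{ odd}.\end{cases}$$

We shall say that $G$ is *admissible* if it is planar and $h>\theta$.

*Lemma 2.1:* The graph of every hyperbolic tessellation $\{p,q\}$ is admissible.

*Proof:* Häggström, Jonasson and Lyons [H1] and Higuchi and Shirai [H2] showed that

$$h=(q-2)\sqrt{1-\frac4{(p-2)(q-2)}}.\tag{2.1}$$

For $p=\infty$ this is the elementary value $q-2$. Hyperbolicity means that $(p-2)(q-2)\ge5$. If this product is at least $6$, then $h\ge(q-2)/\sqrt3>(q-2)/2\ge\theta$. The remaining cases are $\{7,3\}$, where $h=1/\sqrt5>1/3=\theta$, and $\{3,7\}$, where $h=\sqrt5>11/5=\theta$. ∎

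For the rest of this section $G$ is admissible. We first describe how a set can grow.

If $q\ge4$, an *ear* of $S$ is a single vertex outside $S$ with at least $\lfloor q/2\rfloor$ neighbors in $S$. If $q=3$, an *ear* of $S$ is either a single vertex outside $S$ with at least two neighbors in $S$, or a path of two or three vertices outside $S$, each end of which has a neighbor in $S$. A set is *closed* if it has no ear.

Put $S^0=S$, and obtain $S^{j+1}$ by adding to $S^j$ all of its ears. The union $\mathrm{cl}(S)$ of the $S^j$ is closed. The *rank* of $v\in\mathrm{cl}(S)$ is the least $j$ with $v\in S^j$. If $v$ has rank $j\ge1$, we fix an ear of $S^{j-1}$ containing $v$, and call the set of vertices of $S^{j-1}$ adjacent to this ear the *support* of $v$. These vertices have smaller rank than $v$ and lie within distance $3$ of $v$, and their closure contains $v$.

*Lemma 2.2:* (a) A closed set that contains $S$ contains every ear of $S$. Hence $\mathrm{cl}(S)$ is the smallest closed set containing $S$. (b) There is a constant $M$ such that $|\mathrm{cl}(A)|\le M|A|$ for every finite set $A$.

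*Proof:* Let $C\supseteq S$. If an ear $W$ of $S$ is not contained in $C$, then a maximal subpath of $W$ avoiding $C$ is an ear of $C$. This proves (a).

For (b) we use the perimeter argument of bootstrap percolation (compare [B2]). Let $\lambda=1/3$ if $q=3$, and $\lambda=q-2\lfloor q/2\rfloor$ otherwise. In every case $\lambda\le\theta<h$. Adding an ear $W$ to $S$ increases $|\partial S|$ by at most $\lambda|W|$. This is immediate for $q\ge4$. For $q=3$ the increase is at most

$$3|W|-2(|W|-1)-4=|W|-2\le|W|/3.$$

Thus $|\partial S|-\lambda|S|$ never increases as we add ears one at a time, starting from $A$. Every set $S$ so obtained therefore satisfies $(h-\lambda)|S|\le q|A|$. The process must stop, and by (a) it stops at $\mathrm{cl}(A)$. We may take $M=q/(h-\lambda)$. ∎

We next describe how a set can shrink. If $q$ is even, the set $\{w\}$ is *loose* in $S$ if $d_S(w)\le r$. If $q$ is odd and $L$ is a possibly empty set of neighbors of $w$, the set $\{w\}\cup L$ is *loose* in $S$ if

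$$d_{S\setminus L}(w)\le r-1\qquad\text{and}\qquad d_{S\setminus\{w\}}(u)\le r-1\ \text{ for all }u\in L.$$

In either case $w$ is the *center* of the loose set. We do not require a loose set to be contained in $S$, so a set that is loose in $S$ is also loose in every subset of $S$.

*Lemma 2.3:* In a finite set $S$, at least $(h-\theta)|S|/(r+1)$ vertices are centers of subsets of $S$ that are loose in $S$.

*Proof:* Let $n$ be the number of such centers. We have $\sum_{v\in S}d_S(v)\le(q-h)|S|$. If $q=2r$, this gives $(r+1)(|S|-n)\le(2r-h)|S|$, which is the assertion.

Let $q=2r-1$. Call $v\in S$ *high* if $d_S(v)\ge r+1$, and *low* otherwise. A vertex of $S$ with at most $r-1$ high neighbors is a center, since we may take $L$ to consist of its low neighbors. So every other vertex of $S$ has at least $r$ high neighbors, and the sum of $d_S(u)$ over high $u$ is at least $r(|S|-n)$.

A high vertex satisfies $d_S(u)-r\ge d_S(u)/(r+1)$. A low vertex that is not a center satisfies $d_S(v)-r=0$, and a low center satisfies $d_S(v)-r\ge-r$. Hence

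$$(r-1-h)|S|\ge\sum_{v\in S}\bigl(d_S(v)-r\bigr)\ge\frac r{r+1}(|S|-n)-rn.$$

It follows that $(h-\theta)|S|\le\bigl(r+\frac r{r+1}\bigr)n\le(r+1)n$. ∎

A set $P$ is *peelable* in $S$ if $P=W_1\cup\dots\cup W_j$, where each $W_i$ is loose in $S\setminus(W_1\cup\dots\cup W_{i-1})$. Discarding the $W_i$ that contribute no new vertex, we may assume $j\le|P|$.

Fix a positive integer $N$. A vertex $v$ is *exposed* in $S$ if there are sets $P'$ and $P$, with $v\in P'\subseteq P\subseteq B(v,N)$, such that $P$ is peelable in $S$ and no ear of $S\setminus P'$ is contained in $P'$. The vertices of $S$ that are not exposed are *sheltered*, and they form the set $\mathrm{sh}(S)$.

*Lemma 2.4:* If $v\in\mathrm{sh}(S)$ and $S\cap B(v,N+1)\subseteq S'$, then $v\in\mathrm{sh}(S')$.

*Proof:* Suppose $P'$ and $P$ show that $v$ is exposed in $S'$. All neighbors of $P$ lie in $B(v,N+1)$. So $P$ is peelable in $S$, and an ear of $S\setminus P'$ contained in $P'$ would also be an ear of $S'\setminus P'$. Thus $v$ is exposed in $S$, a contradiction. ∎

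*Lemma 2.5:* For every $\delta>0$ we can choose $N$ so that $|\mathrm{sh}(C)|\le\delta|C|$ for every finite closed set $C$.

*Proof:* Lipton and Tarjan [L2] showed that for every $\delta'>0$ there is an $N$ with the following property: from any planar graph with $n$ vertices one can delete at most $\delta'n$ vertices so that every remaining component has at most $N$ vertices. Apply this to the graph induced on $C$, and let $X$ be the deleted set.

Starting from $C$, repeatedly remove a subset that is loose in the current set and disjoint from $X$. Let $S\supseteq X$ be what remains when this is no longer possible. Every subset of $S$ that is loose in $S$ meets $X$, so its center lies within distance $1$ of $X$. By Lemma 2.3,

$$|S|\le(r+1)(q+1)\,\delta'|C|/(h-\theta).$$

Let $Y=\mathrm{cl}(S)$. By Lemma 2.2, we have $|Y|\le\delta|C|$ if $\delta'$ is small enough. It suffices to show that every $v\in C\setminus Y$ is exposed in $C$.

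Let $Z$ be the component of $C\setminus X$ containing $v$, and put $P=Z\setminus S$ and $P'=Z\setminus Y$. Then $v\in P'\subseteq P\subseteq B(v,N)$. Each set we removed is connected, and so lies in a single component. Removals from other components affect no neighbor of $Z$. Hence the sets removed from $Z$, taken in order, show that $P$ is peelable in $C$.

Finally, the vertices of $C\setminus P'$ adjacent to $P'$ lie in $(Z\cap Y)\cup X\subseteq Y$. So an ear of $C\setminus P'$ contained in $P'$ would be an ear of the closed set $Y$, which is impossible. ∎

## 3. Results for Transient Faults

In this section $\beta=0$. We shall show that no spherical or Euclidean tessellation tolerates transient faults with $\gamma=\alpha^{1+c}$. The positive results for transient faults will follow from the stronger ones in Section 4.

On a spherical tessellation with $\gamma=\alpha>0$, the automaton is a finite Markov chain with positive transition probabilities. Its unique stationary distribution is invariant under complementation, so the probability of error tends to $1/2$. Hence these tessellations do not tolerate transient faults for any $\gamma\le\alpha$.

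On the line and the hexagonal tessellation, isolated up-faults can make an island grow without limit.

*Proposition 3.1:* There is a constant $K_0$ such that $\{\infty,2\}$ and $\{6,3\}$ do not tolerate transient faults with $\gamma\le\alpha/K_0$.

*Proof:* We define self-sustaining islands $I_i$ and cells $y_i$ for $i\in\mathbf Z$. On the line, let $I_i=\{i-1,i\}$ and $y_i=i$. In $\{6,3\}$, number the faces $F_i$ of two adjacent rows in zigzag order, so that any three consecutive faces meet at a vertex. Let $I_i$ consist of the ten vertices of $F_{i-1}$ and $F_i$. Then $I_i\setminus I_{i-1}$ is a path $x_i,y_i,z_i$ whose ends have neighbors in $I_{i-1}$.

Suppose that $I_{i-1}$ is in error and that no down-fault occurs in $I_{i-1}\cup I_i$. On the line, an up-fault at $y_i$ puts $I_i$ in error. In $\{6,3\}$, an error at $y_i$ at time $t$ causes errors at $x_i$ and $z_i$ at time $t+1$, and hence at $y_i$ at time $t+2$. So $I_i$ is in error once $y_i$ has suffered up-faults at both an even and an odd time.

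Divide time into rounds of $2\lceil L/\alpha\rceil$ steps, where $L\ge1$. Call $(i,j)$ *good* if during round $j$ there is no down-fault in $I_{i-1}\cup I_i$, and $y_i$ suffers up-faults at times of both parities. If $(i,j)$ is good, and $I_{i-1}$ or $I_i$ is in error at the start of round $j$, then $I_i$ is in error at its end.

A pair fails to be good with probability at most $39L/K_0+2e^{-L}$, and these events have a fixed finite range of dependence. By Liggett, Schonmann and Stacey [L1], such a family dominates an independent one whose density tends to $1$ as the failure probability tends to $0$. In independent oriented percolation, the probability of an infinite path from a given site tends to $1$ with the density (see Durrett [D4]). We can therefore choose $L$, and then $K_0$, so that for every $n$ the following has probability at least $3/4$: there are $i_n=0,i_{n-1},\dots,i_1$, with $i_{j-1}\in\{i_j,i_j-1\}$, such that every $(i_j,j)$ is good.

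Let $R_j$ be the set of possible values of $i_j$ when we require goodness only in rounds $j+1,\dots,n$. This set is determined by those rounds. If $i\in R_j$ and $I_i$ is in error at the end of round $j$, then $I_0$ is in error at the end of round $n$.

Now reveal the rounds in reverse order. Whenever $R_j$ is non-empty, there is a conditional probability of at least $\alpha^{10}$ that every cell of $I_{\max R_j}$ suffers an up-fault at the last step of round $j$. So $I_0$ is in error at the end of round $n$ with probability at least $3/4-(1-\alpha^{10})^n$, which exceeds $1/2$ for large $n$. ∎

We turn to $\{4,4\}$ and $\{3,6\}$, where $q=2r$. Let $\Lambda_k$ be the set of vertices in a square of side $2k$, or a regular hexagon of side $k$, respectively, centered at the origin and bounded by edges of the tessellation. For $k\ge1$, a corner of $\Lambda_k$ has $r$ neighbors in $\Lambda_k$, and every other vertex of $\Lambda_k$ has at least $r+1$.

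We shall say that $S\subseteq\Lambda_k$ *spans* $\Lambda_k$ if the vertices of $\Lambda_k\setminus S$ can be ordered so that each has at least $r$ neighbors that are either in $S$ or earlier in the order. A cell in error with $r$ neighbors in error stays in error unless it suffers a down-fault. So if $S$ remains in error, then up-faults occurring in this order, with no down-faults in $\Lambda_k$, put all of $\Lambda_k$ in error. We say that they *fill* $\Lambda_k$.

*Lemma 3.2:* Let $k\ge1$. (a) A subset of $\Lambda_k$ that omits fewer than $k$ vertices spans $\Lambda_k$. (b) The set $\Lambda_k$, together with one non-corner vertex from each side of $\Lambda_{k+1}$, spans $\Lambda_{k+1}$.

*Proof:* For (a) it suffices to show that every non-empty $Z\subseteq\Lambda_k$ with $|Z|<k$ has a vertex with $r$ neighbors in $\Lambda_k\setminus Z$. Let $Z'$ be a component of $Z$. Sides without a common corner are at distance at least $k$, so there is a corner $w$ such that $Z'$ meets no side other than the two at $w$. Let $e$ be the vector from $w$ to the origin, and let $v\in Z'$ maximize the inner product with $e$. Exactly $r$ edges leave $v$ at an acute or zero angle to $e$. None of them leaves $\Lambda_k$ through a side at $w$, so they all end in $\Lambda_k$. By the choice of $v$, they all end outside $Z$.

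For (b), each non-corner boundary vertex of $\Lambda_{k+1}$ has $r-1$ neighbors in $\Lambda_k$. We may therefore add these vertices by working outward along each side from the given vertex, and then add the corners. ∎

*Proposition 3.3:* For no $c>0$ does $\{4,4\}$ or $\{3,6\}$ tolerate transient faults with $\gamma=\alpha^{1+c}$.

*Proof:* Choose $k_0$ with $ck_0/360\ge43$, and then $k_1>k_0$ with $ck_1/360\ge|\Lambda_{k_0}|+43$. Hold all cells outside $\Lambda=\Lambda_{k_1}$ in state $0$, which can only reduce the errors. All estimates below are for $\alpha\to0$.

Divide time into rounds of $T=\lceil\alpha^{-1-c/2}\rceil$ steps. Cut each round into blocks of $\lceil\alpha^{-1-c/4}\rceil$ steps, ignoring any remainder. Call a round *rich* if every cell of $\Lambda$ suffers an up-fault in every block. The probability that a round is not rich is smaller than any power of $\alpha$. The expected number of down-faults in $\Lambda$ during a round is $O(\alpha^{c/2})$.

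Call a translate of $\Lambda_1$ a *tile*. A tile is a self-sustaining island with at most $9$ cells, each cell lies in at most $9$ tiles, and $\Lambda_k$ is the union of the tiles it contains. Call $\Lambda_k$ *nearly full* if all but at most $k/20$ of these tiles are entirely in error. The *level* of a configuration is the largest $k\in[k_0,k_1]$ for which $\Lambda_k$ is nearly full, or $k_0-1$ if there is none.

Suppose that a round begins at level $k\ge k_0$, is rich, and has at most $k/180$ down-faults in $\Lambda$. Then all but $k/10$ of the tiles in $\Lambda_k$ stay in error throughout the round, and by Lemma 3.2(a) their union spans $\Lambda_k$. Some $|\Lambda|$ consecutive blocks are free of down-faults in $\Lambda$, and during these blocks $\Lambda_k$ is filled. Later down-faults spoil at most $k/20$ tiles, so the level does not fall. Thus the probability of a fall from level $k$ is $O(\alpha^{ck/360})$.

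Suppose next that a round begins at level $k$, with $k_0\le k<k_1$. Choose for each side of $\Lambda_{k+1}$ a tile in $\Lambda_{k+1}$ containing a non-corner vertex of that side. These tiles have at most $42$ cells in all. With probability at least $\alpha^{42}/2$, all these cells suffer up-faults at the first step, the round is rich, and it has no down-fault in $\Lambda$. By Lemma 3.2, $\Lambda_{k+1}$ is then filled, so the level rises. From level $k_0-1$, the level rises with probability at least $\alpha^{|\Lambda_{k_0}|}$.

The configurations at the ends of rounds form a finite Markov chain with positive transition probabilities. In its stationary regime, let $\pi_k$ be the probability of level $k$, and let $f$ be the probability that the level falls during a round. Crossings between $\{\text{level}\le k\}$ and $\{\text{level}>k\}$ are equally likely in the two directions. Hence

$$\pi_k\le2\alpha^{-42}f\quad(k_0\le k<k_1),\qquad\pi_{k_0-1}\le\alpha^{-|\Lambda_{k_0}|}f.$$

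Summing the probabilities of falls over the levels gives

$$f\le O(\alpha^{ck_1/360})+O(\alpha^{ck_0/360-42})f,$$

so $f=O(\alpha^{ck_1/360})$. It follows that $\pi_{k_1}\to1$. One further round that is rich and has no down-fault in $\Lambda$ then fills $\Lambda$. Thus the limiting probability of error at the origin tends to $1$ as $\alpha\to0$. ∎

The spherical case and Propositions 3.1 and 3.3 give the following theorem.

*Theorem 3.4:* If $\{p,q\}$ is not hyperbolic, then for no $c>0$ does it tolerate transient faults with $\gamma=\alpha^{1+c}$.

## 4. Results for Combined Faults

We shall first show that manufacturing faults defeat three of the four Euclidean tessellations even when the transient faults are unbiased. We shall then prove (1.1) for every admissible graph.

*Theorem 4.1:* The tessellations $\{\infty,2\}$, $\{4,4\}$ and $\{3,6\}$ do not tolerate combined faults with $\gamma=\alpha$.

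*Proof:* Fix any $\beta>0$. On the line, with probability $1$ a cell that is not a pier lies in a finite segment between two consecutive piers. This segment is a Markov chain with positive transition probabilities whose boundary is held at $1$. Holding the boundary at $0$ would give the complementary limiting probability of error, by self-duality. It would give no larger a probability, by monotonicity. So the limiting probability is at least $1/2$.

Now consider $\{4,4\}$ or $\{3,6\}$. There is a positive probability that $\Lambda_1\subseteq J$ and that, for every $k\ge2$, every side of $\Lambda_k$ has a pier at a non-corner vertex. Indeed, these conditions are independent, and their failure probabilities are less than $1$ and decrease geometrically with $k$. By ergodicity, with probability $1$ the same holds for the polygons centered at some vertex. Also with probability $1$, for every center, infinitely many of the polygons have piers at all their corners. By Lemma 3.2(b), the origin therefore lies in a polygon $\Lambda$ that is spanned by its piers and has piers at all its corners. Fix $J$ and $\Lambda$, and let $\alpha\to0$.

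Consider $|\Lambda|$ consecutive blocks of $\lceil1/\alpha\rceil$ steps. With probability bounded away from $0$, they contain no down-fault in $\Lambda$, and every cell of $\Lambda$ suffers an up-fault in every block. In that event $\Lambda$ is filled. So with probability tending to $1$, $\Lambda$ is filled before time $T=\lceil\alpha^{-3/2}\rceil$. Also with probability tending to $1$, no two down-faults occur simultaneously in $\Lambda$ up to time $T$.

Every cell of $\Lambda$ that is not a pier receives at least $r+2$ of its $2r+1$ votes from $\Lambda$. So from the time $\Lambda$ is filled until time $T$, the only cell of $\Lambda$ that can be correct is one suffering a down-fault at that moment. The conditional probability of error at the origin at time $T$ thus tends to $1$. By bounded convergence, so does the unconditional probability. ∎

We come now to the positive results. Let $G$ be admissible and let $\gamma>0$. Take $M$ from Lemma 2.2, take $N$ from Lemma 2.5 with $\delta=1/(2M)$, and put $m=q^{N+1}$. Divide time into rounds of $T$ steps, where $T$ will be chosen later. Round $n$ *starts* at time $(n-1)T$ and consists of the times $(n-1)T<t\le nT$.

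In the next two lemmas the round is fixed, and $U_t$ is understood to be empty at times before the round. A cell is *crowded* if it suffers an up-fault in the round, and another up-fault of the round occurs within distance $4$ and within one time step of that fault. For a closed set $C$, let

$$C[t]=C\cup U_t\cup Q_t.$$

Here $Q_t$ is empty if $q\ge4$. If $q=3$, it is the set of cells outside $C$ that are adjacent both to $C$ and to $U_{t-1}\setminus C$.

*Lemma 4.2:* Let $C$ be a closed set containing all piers and all crowded cells. If $S_t\subseteq C[t]$ at the start of the round, or at some time in it, then this remains true until the end of the round.

*Proof:* It suffices to show that $\mathrm{Maj}(C[t])\subseteq C\cup Q_{t+1}$. Let $w\notin C$.

Suppose $q\ge4$. Then $w$ receives at most $\lfloor q/2\rfloor-1$ votes from $C$, since $C$ is closed. It receives at most one vote from $U_t\setminus C$, since no cell outside $C$ is crowded. This is not a majority of its $2\lfloor q/2\rfloor+1$ votes.

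Suppose $q=3$, and that $w$ has two neighbors in $C[t]$. Each neighbor in $C[t]\setminus C$ arises from an up-fault outside $C$, at time $t$ or $t-1$, within distance $2$ of $w$. Since no cell outside $C$ is crowded, there is at most one such fault. A fault at time $t$ contributes only its own cell. A fault at a cell $y$ at time $t-1$ contributes at most one cell, since two such cells would form with $y$ an ear of $C$.

Since $w$ has at most one neighbor in $C$, it follows that $w$ has exactly one neighbor in $C$ and exactly one neighbor $x$ in $C[t]\setminus C$. If $x$ were in $Q_t$, then $w$ and $x$ would form an ear of $C$. So $x\in U_t\setminus C$, and $w\in Q_{t+1}$. ∎

Let $\ell=2\lceil1/\alpha\rceil$. A *sweep* at $v$ is a run of $2m+1$ consecutive *phases*, of $\ell$ steps each, with two properties. First, no up-fault occurs in $B(v,N+2)$ during the run. Second, in each phase every cell of $B(v,N)$ suffers down-faults at both an even and an odd time.

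*Lemma 4.3:* Let $C$ be as in Lemma 4.2, and suppose that it contains all errors at the start of the round. Suppose that $v$ is exposed in $C$, that $B(v,N)$ contains no pier or crowded cell, and that the round contains a sweep at $v$. Then there is a closed set $C'$ with $v\notin C'$ such that $S_t\subseteq C'[t]$ at the end of the round.

*Proof:* Let $P'$ and $P=W_1\cup\dots\cup W_j$, with $j\le m$, show that $v$ is exposed. Put $R_i=C\setminus(W_1\cup\dots\cup W_i)$. We claim that, from the end of phase $2i+1$ to the end of the sweep,

$$S_t\cap B(v,N+1)\subseteq R_i.$$

For $i=0$ this follows from Lemma 4.2, since $U_t$ and $Q_t$ miss $B(v,N+1)$ at these times.

Assume the claim for $i-1$, and let $w$ be the center of $W_i$. Suppose first that $q$ is even. The cell $w$ is corrected by a down-fault in phase $2i$. It then stays correct for the rest of the sweep, since at most $r$ of its $2r+1$ votes are in error.

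Suppose instead that $q$ is odd, and write $W_i=\{w\}\cup L$. Since $W_i$ is loose in $R_{i-1}$, if $w$ is correct at time $t$, then all of $L$ is correct at time $t+1$, and hence $w$ is correct at time $t+2$, as long as the sweep lasts. The two down-faults at $w$ in phase $2i$ therefore keep $w$ correct from the end of that phase on, and keep $L$ correct from one step later. This proves the claim.

Let $C'=C\setminus P'$. By Lemma 2.2(a), an ear of $C'$ would lie in $C$, and hence in $P'$. So $C'$ is closed. It also contains all piers and crowded cells.

At the last time $t$ of the sweep we have $S_t\subseteq C[t]\setminus P$. Every cell of $Q_t$ lies outside $B(v,N+1)$, so its neighbor in $C$ belongs to $C'$. Hence $S_t\subseteq C'[t]$, and Lemma 4.2 applied to $C'$ completes the proof. ∎

We can now dominate the automaton by a process that takes one step per round. Call $v$ *flawed* in round $n$ if $B(v,N)$ contains a pier or a crowded cell, or if an up-fault occurs in $B(v,1)$ at one of the last two times of the round. Let $H_n$ be the set of flawed cells. Call $v$ *idle* in round $n$ if the round contains no sweep at $v$. Put $H_0=X_0=\emptyset$, and for $n\ge1$ put

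$$C_n=\mathrm{cl}(X_{n-1}\cup H_n),\qquad
X_n=H_n\cup\mathrm{sh}(C_n)\cup\{v\in C_n: v\text{ is idle in round }n\}.$$

*Lemma 4.4:* For every $n\ge1$, we have $S_{(n-1)T}\subseteq C_n$ and $S_{nT}\subseteq X_n$.

*Proof:* We use induction on $n$. The first inclusion follows from $J\subseteq H_1$ when $n=1$, and from the second inclusion for $n-1$ otherwise. The closed set $C_n$ contains all piers and crowded cells.

Let $v\notin X_n$. If $v\notin C_n$, apply Lemma 4.2. If $v\in C_n$, then $v$ is exposed, not flawed and not idle, so we may apply Lemma 4.3. In either case we obtain a closed set $C'$ with $v\notin C'$ and $S_{nT}\subseteq C'[nT]$. Since no up-fault occurs in $B(v,1)$ at the last two times of the round, $v\notin C'[nT]$. ∎

Suppose that $a\in C_n$. We construct an *explanation* of $(a,n)$ by attaching labels to cells, in such a way that a cell with label $j$ belongs to $C_j$. A label, once given, is never changed. Give $a$ the label $n$, and then perform the following steps for $j=n,n-1,\dots,1$.

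1. For each cell with label $j$ that is not in $X_{j-1}\cup H_j$, give the label $j$ to all unlabeled cells of its support in the closure $C_j$. Repeat this for the newly labeled cells. Since ranks decrease, this step ends after finitely many cells have been labeled.

2. Classify each cell with label $j$ that is in $X_{j-1}\cup H_j$. It is a *fault terminal* if it lies in $H_j\cup H_{j-1}$. If not, it belongs to $C_{j-1}$, and it is an *idle terminal* if it is idle in round $j-1$. In the remaining case it belongs to $\mathrm{sh}(C_{j-1})$, and it is a *survivor*.

3. For each survivor $v$ with label $j$, give the label $j-1$ to all unlabeled cells of $C_{j-1}\cap B(v,N+1)$.

We regard an explanation as a tree rooted at $a$, in which the parent of a cell is a cell that caused it to be labeled.

*Lemma 4.5:* An explanation with $s$ cells has at least $s/(2M)$ terminals.

*Proof:* Let $A$ be the set of terminals and survivors. We first show that every labeled cell lies in $\mathrm{cl}(A)$. A cell with label $j$ that is not in $A$ lies in the closure of its support. Each cell of that support has either a larger label, or the label $j$ and a smaller rank in $C_j$. The assertion follows by induction on decreasing label and increasing rank. In particular, $s\le M|A|$.

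If $v$ is a survivor with label $j$, then all cells of $C_{j-1}\cap B(v,N+1)$ are labeled, and so lie in $\mathrm{cl}(A)$. By Lemma 2.4, $v\in\mathrm{sh}(\mathrm{cl}(A))$. By Lemmas 2.5 and 2.2, the number of survivors is at most $|\mathrm{cl}(A)|/(2M)\le|A|/2$. So there are at least $|A|/2\ge s/(2M)$ terminals. ∎

*Theorem 4.6:* Let $G$ be an admissible graph. There are constants $M_0$ and $\kappa$ such that (1.1) holds whenever $0<\gamma\le\alpha\le1/2$.

*Proof:* Define the constants

$$\Gamma=24q^{N+4},\qquad\Delta=3q^{2N+9},\qquad\mu=\frac1{2M\Delta},\qquad\nu=(2\Gamma)^{-1/\mu},\qquad\kappa=2(2m+1)q^{N+3}.$$

We first choose $T$. Consider a run of $2m+1$ phases. Partition the pairs consisting of a cell of $B(v,N+2)$ and a time in the run according to cell, phase and parity of time. This gives at most $\kappa$ classes, each of size $\lceil1/\alpha\rceil$. A class has no up-fault with probability $(1-\alpha)^{\lceil1/\alpha\rceil}\ge1/8$. Given this, it has a down-fault with probability at least $1-e^{-\gamma/\alpha}\ge\gamma/(2\alpha)$. So the run is a sweep with probability at least $(\gamma/16\alpha)^\kappa$. We take

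$$T=(2m+1)\,\ell\,\bigl\lceil(16\alpha/\gamma)^\kappa\ln(1/\nu)\bigr\rceil.$$

Then a given cell is idle in a given round with probability at most $\nu$. It is flawed with probability at most

$$b=m(\beta+3q^5\alpha^2T)+2(q+1)\alpha=O\bigl(\beta+\alpha(\alpha/\gamma)^\kappa\bigr).$$

We shall show that $\Pr[a\in C_n]\le2b/\nu$ for all $a$ and $n$. This suffices, by Lemma 4.4 and the monotonicity of the probability of error in time. We may assume that $2b\le\nu$.

Suppose $a\in C_n$, and construct an explanation of $(a,n)$. If it has no fault terminal, choose an idle terminal $v$ with the smallest label, say $j$. Since $v\in C_{j-1}$, we can construct a fresh explanation of $(v,j-1)$, disregarding the earlier labels. Make its root a child of $v$, and continue in this way. Every explanation has a terminal, the labels of the roots decrease, and a terminal with label $1$ is a fault terminal. So we eventually reach an explanation that has a fault terminal, and there we stop.

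The result is a single tree, with $s$ nodes say. By Lemma 4.5 it has at least $s/(2M)$ terminals, and at least one of them is a fault terminal. Each node is within distance $N+3$ of its parent, and its label is equal to that of its parent or one less. Each node is a fault terminal, an idle terminal or neither. There are at most $4^s$ ordered rooted trees with $s$ nodes, so there are at most $(4\cdot q^{N+4}\cdot2\cdot3)^s=\Gamma^s$ possible results with $s$ nodes.

Fix a possible result. For it to arise, one event must occur for each terminal $v$, with label $j$ say.

- For a fault terminal, the event is $v\in H_j\cup H_{j-1}$. It has probability at most $2b$. It depends only on the piers in $B(v,N)$ and on the transient faults in $B(v,N+4)$ during rounds $j-1$ and $j$.
- For an idle terminal, the event is that $v$ is idle in round $j-1$. It has probability at most $\nu$. It depends only on the transient faults in $B(v,N+2)$ during that round.

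Each cell carries at most one fault terminal, since these all belong to the last explanation. The idle terminals at any one cell refer to distinct rounds, since we always continued from a smallest label. Hence each event shares underlying random variables with at most $\Delta$ of the events, counting itself.

Choosing greedily, and beginning with a fault terminal, we obtain at least $\mu s$ mutually independent events, one of which has probability at most $2b$. The given result therefore arises with probability at most $2b\,\nu^{\mu s-1}$. Thus

$$\Pr[a\in C_n]\le\frac{2b}\nu\sum_{s\ge1}(\Gamma\nu^\mu)^s=\frac{2b}\nu.\qquad∎$$

For $q=3$, the hypothesis $h>\theta=1/3$ cannot be relaxed.

*Proposition 4.7:* There is a planar graph, regular of degree three, with $h=1/3$, that does not tolerate transient faults with $\gamma=\alpha/K_0$.

*Proof:* Take the strip of hexagons $F_i$ from Proposition 3.1, and join each of its vertices of degree two to the root of a new infinite binary tree. The proof of that proposition uses only the strip, so this graph does not tolerate the stated faults. By Theorem 4.6, $h\le1/3$.

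Conversely, consider the subgraph induced on a finite set $S$. Each of its bounded faces is a union of hexagons of the strip. If $F_i$ is the last of these, then $x_i$, $y_i$ and $z_i$ lie on the boundary of that face, and so belong to $S$. These triples are disjoint, so there are at most $|S|/3$ bounded faces. By Euler's formula there are at most $4|S|/3$ edges, and so $|\partial S|\ge|S|/3$. ∎

Lemma 2.1 and Theorem 4.6 show that a hyperbolic tessellation tolerates combined faults with $\gamma=\alpha^{1+c}$ for every $0<c<1/\kappa$, and with $\gamma=\alpha/K$ for every $K\ge1$. Combining this with the spherical case, Proposition 3.1, and Theorems 3.4 and 4.1, we obtain our main theorem.

*Theorem 4.8:* Every hyperbolic tessellation $\{p,q\}$ satisfies (1.1). For any tessellation $\{p,q\}$, the following are equivalent.

- (a) It is hyperbolic.
- (b) For some $c>0$, it tolerates combined faults with $\gamma=\alpha^{1+c}$.
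- (c) For some $c>0$, it tolerates transient faults with $\gamma=\alpha^{1+c}$.
- (d) For every $K\ge1$, it tolerates combined faults with $\gamma=\alpha/K$.

Furthermore, a tessellation other than $\{6,3\}$ tolerates combined faults with $\gamma=\alpha$ if and only if it is hyperbolic.

In particular, take $\beta=0$ and $\gamma=\alpha$ small, on any hyperbolic tessellation. The distributions obtained from the two constant initial configurations converge, by monotonicity, to stationary distributions in which a cell is in state $1$ with probabilities $O(\alpha)$ and $1-O(\alpha)$, respectively. So the noisy majority vote process is not ergodic.

## 5. Conclusion

We have shown that, once faults can correct errors as well as create them, hyperbolicity is exactly the condition under which majority voting on a regular tessellation is robustly fault tolerant. Theorem 4.6 requires no symmetry. Oh [O] has shown that the right-hand side of (2.1) is a lower bound for $h$ in any tessellation whose vertices have degree $q$ and whose faces have bounded degrees, all at least $p$. So (1.1) holds for all such irregular tessellations when $1/p+1/q<1/2$.

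Our classification falls short when there is no bias at all. We have not decided whether $\{6,3\}$ tolerates combined faults with $\gamma=\alpha$. Nor have we decided whether $\{4,4\}$, $\{3,6\}$ or $\{6,3\}$ tolerates transient faults with $\gamma=\alpha$ (for the line, see Gray [G]). For $\{4,4\}$ this is the long-standing problem of non-ergodicity of the majority vote process on $\mathbf Z^2$. Theorem 3.4 shows that a positive answer cannot come from an argument that, like ours, withstands a polynomial bias.
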